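# A short proof that Rec-Gen reconstructs stochastic pedigrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Mossel, Ramnarayan and Turner showed that their algorithm Rec-Gen recovers most of a random pedigree with $N$ founders and $\varepsilon\log N$ generations from $O(\log N)$ genetic blocks per living individual. We give a short, self-contained proof for the same algorithm and thresholds, with explicit constants. The central case analysis of inbreeding is replaced by a count of flows modulo 3.

## 1. Introduction

The theorem is due to Kim, Mossel, Ramnarayan and Turner [1, Theorem 6.1], and theirs is the only earlier proof I know of. Mossel and Vulakh [2] later made Rec-Gen faster and studied it experimentally, without giving a new proof.

The proof below has two new ingredients.

1. **Flows modulo 3 (Lemma 3).** The hardest step of [1] shows that three non-siblings share a symbol with probability at most $3/16$. It uses four cases and further subcases, spread over five lemmas and two claims [1, §5.1.1]. We observe that a shared symbol produces a flow over $\mathbb Z_3$. There are at most three such flows, and each has probability at most $1/16$.

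2. **One separation lemma (Lemma 2).** Deleting two edges shows that collected symbols are correct and that three siblings determine their parent. This replaces the analysis of joint lowest common ancestors in [1, §4.3]. It also shows that Rec-Gen's lowest-common-ancestor check always succeeds, which [2] adopts as a simplifying assumption.

With these, correctness follows from one short induction. We also obtain the explicit recovered fraction $1-3e^{-\alpha/48}$, where $\alpha$ is the mean number of offspring.

From [1] I keep the collision bound (Lemma 1), the notion of a rich node, and the use of percolation on a tree (Lemma 4), which goes back to [3]. All that is needed is proved here. Tracing lineages upward [4] and counting flows [5] are classical.

Besides the Markov and Chebyshev inequalities, we quote only two tail bounds (see [6]).

- *Chernoff.* A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
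- *Bounded differences.* Let $Z$ be a function of $r$ independent variables, such that changing any one of them changes $Z$ by at most 1. Then $\Pr(Z\ge \mathbb EZ+t)$ and $\Pr(Z\le \mathbb EZ-t)$ are at most $e^{-2t^2/r}$.

## 2. Model, algorithm and theorem

### The model

There are $N$ *founders* at level $T$. For $k=T,\dots,1$, the individuals at level $k$ are paired uniformly at random into couples, and any leftover individual is ignored. Each couple has an independent $\mathrm{Pois}(\alpha)$ number of offspring, which form level $k-1$. The individuals at level 0 are *extant*.

The *pedigree* $P$ is a multigraph. Its nodes are the extant individuals, forming $V_0$, and the couples at each level $k\ge1$, forming $V_k$. Thus a node has one or two *members*. Each non-founder member of a node $v$ gives one edge, from $v$ up to the couple $p$ formed by that member's parents. We call $v$ a *child* of $p$, and we **identify this edge with that member**. A couple of two siblings gives a double edge, which counts as a cycle. Every node is its own ancestor and descendant.

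Each individual carries one symbol in each of $B$ *blocks*. The founders' symbols are distinct. Independently in every block, each other individual tosses a fair *coin* to choose which of its two parents to copy. Let $s_v(b)$ be the set of symbols of the members of $v$ in block $b$. Several nodes *share a symbol* in block $b$ if their sets $s_v(b)$ have a common element.

In a given block, the *lineage* of an individual consists of that individual, the parent it copies, and so on up to a founder. It traces an upward path in $P$. Two individuals carry the same symbol exactly when their lineages end at the same founder.

### The algorithm

Rec-Gen is given $T$, the extant symbols and an integer threshold $d$. It starts from the edgeless graph $\hat P$ on $V_0$ and performs rounds $k=0,\dots,T-1$. Round $k$ acts on the level-$k$ nodes of $\hat P$.

1. **Collect symbols.** If $k=0$, put $\hat s_v=s_v$. Otherwise, call a symbol *witnessed* for $v$ in block $b$ if three extant individuals carry it there and, in $\hat P$, they descend from three distinct children of $v$ and have $v$ as a lowest common ancestor. (The last condition means that no other descendant of $v$ is an ancestor of all three.) Record the witnessed symbols in $\hat s_v(b)$, stopping at two.

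2. **Test siblinghood.** *Accept* $v$ if $k=0$, or if at least $0.99B$ of its blocks are fully recovered, meaning $|\hat s_v(b)|=2$. Discard the other level-$k$ nodes. Three accepted nodes $u,v,w$ form a *hyperedge* if $\hat s_u(b)\cap\hat s_v(b)\cap\hat s_w(b)\neq\varnothing$ for at least $0.21B$ blocks.

3. **Assign parents.** A *clique* is a set of at least three nodes all of whose triples are hyperedges. While a hyperedge remains, choose any maximal clique $C$ and delete its hyperedges. If $|C|\ge d$, add a node at level $k+1$ whose set of children is $C$.

The pseudocode in [1] excludes rejected nodes from all further processing, but does not explicitly remove them from the output. Discarding them changes nothing else in the run. Section 7 shows that it is needed for the word "induced" in the theorem to be correct.

### The theorem

A couple is *inbred* if its two members descend from a common couple at a higher level. All extant nodes are *good*. Recursively, a couple is *good* if it is not inbred and has at least $d$ good children. Goodness depends only on $P$.

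**Theorem.** *Fix $\alpha\ge240$ and an integer $d\ge20$. Let*
$$T\le \frac{\ln N}{6\ln\alpha},\qquad B\ge10^5\ln N .$$
*With probability $1-O(N^{-1/5})$, the following hold.*

*(a) The output $\hat P$ is isomorphic, by a map fixing $V_0$, to an induced subgraph of $P$ that contains every good node. The running time is polynomial in $B$ and the size of $P$.*

*(b) If $d\le\alpha/12$, then at least a fraction $\eta(\alpha)=1-3e^{-\alpha/48}$ of the nodes at every level are good.*

Since $\eta(\alpha)>0.9$ and $\eta(\alpha)\to1$, this gives Theorems 1.1 and 6.1 of [1]. Part (a) allows every $d\ge20$, so it also covers the large, implicitly defined threshold used there. The "awesome" nodes recovered in [1] are all good.

Throughout, $N$ is large, and implied constants may depend on $\alpha$.

## 3. The pedigree is sparse

Put $M_k=|V_k|$. Given the higher levels, the number of individuals at level $k$ is $\mathrm{Pois}(\alpha M_{k+1})$. By Chebyshev's inequality, it is within $\alpha M_{k+1}/4$ of its mean except with probability at most $16/(\alpha M_{k+1})$. Starting from $M_T=\lfloor N/2\rfloor$, we find that with probability $1-O(T/N)$,
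$$\tfrac{\alpha}{3}M_{k+1}\le M_k\le2\alpha M_{k+1}\qquad(0\le k<T).\tag{1}$$
From now on, condition on generation sizes satisfying (1). Since $\alpha^T\le N^{1/6}$ and $\alpha>2^7$, we have $2^T\le N^{1/42}$. So the number $n$ of nodes satisfies $n\le(2\alpha)^TN\le N^{1.2}$.

Independent Poisson variables conditioned on their sum are multinomial. We may also form each random matching by listing the generation in random order and pairing consecutive individuals. Hence, given the sizes, **all non-founders choose their parent couples independently and uniformly from the level above**.

For a set $S$ of nodes on one level, let $A(S)$ be the subgraph induced by their ancestors. Call $P$ *sparse* if $A(S)$ has no more edges than nodes whenever $|S|\le3$.

**Lemma 1.** *$P$ is sparse with probability $1-O(N^{-1/5})$.*

*Proof.* Explore $A(S)$ upward, revealing one edge at a time. It has at most $m=6\cdot2^T$ edges and at most $m$ nodes. Call a step a *collision* if it leads to a node already found. Given the past, this has probability at most $m/M_T$. Therefore
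$$\Pr(\text{at least }t\text{ collisions})\le\binom mt\Big(\frac m{M_T}\Big)^t\le\rho^t,\qquad \rho:=\frac{m^2}{M_T}=O(N^{-0.95}).\tag{2}$$
Every step adds an edge, and every step other than a collision adds a node. So having more edges than nodes requires $|S|+1$ collisions. A union bound over $S$ gives failure probability at most $\sum_{s=1}^3n^s\rho^{s+1}=O(N^{-1/5})$. ∎

In the rest of this section and in Sections 4 and 5, $P$ is a fixed sparse pedigree, and probabilities refer to the coins.

**Lemma 2 (separation).** *Let $c_1,c_2,c_3$ be distinct children of $p$. Let $x_1,x_2,x_3$ lie on one level, with $x_t$ a descendant of $c_t$. If three upward paths from $x_1,x_2,x_3$ end at the same node, then one of them contains $p$. In particular:*

*(i) any symbol shared by $x_1,x_2,x_3$ in block $b$ belongs to $s_p(b)$;*

*(ii) $p$ is a lowest common ancestor of $x_1,x_2,x_3$;*

*(iii) $p$ is the only common parent of $c_1,c_2,c_3$.*

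*Proof.* The graph $A=A(\{x_1,x_2,x_3\})$ is connected. Suppose the three paths avoid $p$. Together with upward paths from each $x_t$ to $c_t$, they connect $c_1,c_2,c_3$ in $A-p$. Then $A$ stays connected when we delete an edge $c_1p$ and an edge $c_2p$. So $A$ has more edges than nodes, contradicting sparsity.

For (i), apply this to three lineages carrying the symbol. For (ii), note that upward paths ending below $p$ avoid $p$. For (iii), take $x_t=c_t$. ∎

## 4. Two estimates for a single block

**Lemma 3 (overlap).** *Let $u,v,w$ be distinct nodes at level $k$. If they have a common parent, they share a symbol with probability at least $1/4$. Otherwise, they share one with probability at most $3/16$.*

*Proof.* Three siblings copy the same parent with probability $1/4$, which proves the first claim.

Now assume there is no common parent. We may assume that $A=A(\{u,v,w\})$ is connected, since otherwise no symbol can be shared. If a symbol is shared, choose a member of each of $u,v,w$ that carries it. Their three lineages end at the same founder. For each individual $i$, put
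$$f(i)=\text{the number of these lineages containing }i,\quad\text{modulo }3 .$$
We then say that the *pattern* $f$ *occurs*. It suffices to show that at most three patterns are possible, and that each occurs with probability at most $1/16$.

*There are at most three patterns.* A pattern vanishes on founders, so it is supported on the edges of $A$. Orient these edges upward. Then $f$ is a flow over $\mathbb Z_3$ with net outflow 1 at each of $u,v,w$ and 0 at every other node. This includes the founder couple where the lineages end, because $3=0$ in $\mathbb Z_3$.

By sparsity, $A$ is a spanning tree plus at most one edge. There are three possible values on the extra edge. Once that value is chosen, the net outflows determine $f$ on the tree, by removing leaves one at a time.

*Each pattern has probability at most $1/16$.* Fix a pattern $f$. Call a couple $c$ *active* if it has an offspring $i$ with $f(i)\ne0$. If $f$ occurs, then for every active $c$ so does the event
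$$E_c:\qquad f(j)=\sum_{i\text{ copies }j}f(i)\quad\text{in }\mathbb Z_3,\text{ for both members }j\text{ of }c .$$
The event $E_c$ depends only on the coins of the offspring of $c$, so these events are independent. Also $\Pr(E_c)\le1/2$, because flipping the coin of a fixed offspring with $f(i)\neq0$ destroys $E_c$. So we are done if at least four couples are active.

Consider three lineages that produce $f$. As there is no common parent, they enter at least two couples at level $k+1$, and these are active. The lineages have then not all merged, so some couple at level $k+2$ is also active.

Thus, if only three couples are active, two lineages enter a couple $p$, the third enters a couple $q$, and all three next enter a couple $z$. They merge in $z$, since no higher couple is active. If the first two merge in $p$, then $E_p$ prescribes two coins. If they do not, then $E_z$ requires three coins to agree. Either way, one of the three events has probability $1/4$, so $f$ occurs with probability at most $\frac14\cdot\frac12\cdot\frac12=\frac1{16}$. ∎

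Call a member $j$ of a good couple $v$ *transmitted* if three extant lineages reach $j$ through three distinct children of $v$, visiting only good nodes on the way.

**Lemma 4 (transmission).** *Each member $j$ of a good couple $v$ is transmitted with probability at least $0.998$.*

*Proof.* We use induction on the level. Choose 20 good children $c_1,\dots,c_{20}$ of $v$, and let $i_t\in c_t$ be an offspring of $v$. Let $F_t$ be the event that some extant lineage reaches $i_t$ through good nodes only, and that $i_t$ copies $j$. The first condition has probability at least $0.998$, by induction or trivially if $i_t$ is extant. It does not involve the coin of $i_t$. Hence $\Pr(F_t)\ge0.49$.

Let $D_t$ be the set of nodes reached from $c_t$ by downward paths of good nodes, including $c_t$. The event $F_t$ depends only on the coins of members of nodes in $D_t$. These sets are disjoint. Indeed, for $s\neq t$, a highest node of $D_s\cap D_t$ would have one parent in $D_s$ and a different one in $D_t$. It would therefore be inbred, although it is good.

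So the $F_t$ are independent. At least three of them occur, except with probability at most $\binom{20}{18}\,0.51^{18}<0.002$. ∎

## 5. Proof of part (a)

The blocks are independent. By the bounded differences inequality, the fraction of blocks in which a given event holds is within $0.005$ of its probability, except with probability at most $2e^{-B/20000}\le2N^{-5}$. Apply this to the events of Lemmas 3 and 4, and to the event that two given siblings copy the same parent. There are $O(n^3)=O(N^{3.6})$ such events. So with probability $1-O(1/N)$:

- **(H1)** Three distinct nodes on one level share a symbol in at least $0.245B$ blocks if they have a common parent, and in fewer than $0.2B$ blocks otherwise.
- **(H2)** For every good couple, there are at least $0.99B$ blocks in which both members are transmitted.
- **(H3)** Every couple $v$ of two siblings has $|s_v(b)|=1$ in at least $0.49B$ blocks.

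Assume these. We prove by induction that

> at the start of round $k$, the graph $\hat P$ is (identified with) an induced subgraph of $P$ containing all good nodes of levels $0,\dots,k$.

This is clear for $k=0$, and the case $k=T$ describes the output. Assume it for some $k<T$ and follow round $k$.

**Symbols.** By Lemma 2(i), $\hat s_v(b)\subseteq s_v(b)$ always. Hence, for an accepted node, equality holds in all but at most $0.01B$ blocks. By (H3), no couple of two siblings is accepted.

Every good couple $v$ at level $k$ is accepted. Indeed, its members always carry different symbols, because it is not inbred. The symbol of a transmitted member is witnessed: the three paths of good nodes lie in $\hat P$, and Lemma 2(ii) supplies the lowest-common-ancestor condition. Now apply (H2). So discarding the rejected nodes preserves the induction hypothesis.

**Hyperedges.** For three accepted nodes, replacing $s$ by $\hat s$ creates no shared symbol and affects at most $0.03B$ blocks. By (H1), they form a hyperedge exactly when they have a common parent in $P$.

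**Parents.** For $p\in V_{k+1}$, let $C_p$ be the set of its accepted children. Every clique $C$ lies in some $C_p$. To see this, take $u\in C$, with parents $p$ and $q$ (put $q=p$ if $u$ is extant). If there were $v\in C\setminus C_p$ and $w\in C\setminus C_q$, then a triple of $C$ containing $u,v,w$ would have no common parent.

By Lemma 2(iii), each hyperedge lies in exactly one $C_p$. So the maximal cliques are exactly the sets $C_p$ of size at least three, and deleting the hyperedges of one leaves the others intact.

Step 3 therefore creates exactly one node for each $p$ with $|C_p|\ge d$, and joins it to exactly $C_p$. Identify that node with $p$. No accepted node has a double edge upward, so the new graph is induced. Every good $p$ has $d$ good, hence accepted, children, so it is included. This completes the induction.

Finally, $\hat P$ never has more than $n$ nodes. Steps 1 and 2 are searches over triples and blocks, and a maximal clique is found by extending a hyperedge greedily. So the running time is polynomial. Together with Lemma 1, this proves (a). ∎

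## 6. Proof of part (b)

Now $P$ is random again, conditioned on sizes satisfying (1). Call a node *rich* if it is extant or has at least $d$ rich children. Put $\theta=e^{-\alpha/48}<1/4$. We reveal the edges from the bottom up, and show that at most a fraction $2\theta$ of each level is not rich.

This holds at level 0. Suppose it holds at level $k$. The rich nodes there are determined by the edges below level $k$, so their first members choose independent uniform couples in $V_{k+1}$. By (1), the number of times a given couple is chosen is binomial with mean at least $\alpha/6\ge2d$.

Let $Z$ count the couples chosen at most $d$ times. All other couples in $V_{k+1}$ are rich. Chernoff's bound gives $\mathbb EZ\le\theta M_{k+1}$. There are at most $2\alpha M_{k+1}$ choices, and changing one changes $Z$ by at most 1. Hence
$$\Pr(Z>2\theta M_{k+1})\le e^{-\theta^2M_{k+1}/\alpha}=e^{-\Omega(N)}.\tag{3}$$
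A union bound over the $T$ levels proves the claim about rich nodes.

Call a node *tainted* if it is an ancestor of an inbred couple. By induction on the level, every untainted rich node is good. If $v$ is inbred, the exploration of $A(\{v\})$ has a collision. So by (2), the expected number of tainted nodes is at most $n\rho m=O(N^{0.3})$. By Markov's inequality, there are at most $\sqrt N\le\theta M_T$ of them with probability $1-O(N^{-1/5})$. Then at most a fraction $3\theta$ of each level is not good. ∎

## 7. Why rejected nodes are discarded

This section is not needed for the proof. Suppose rejected nodes are left in the output. They never receive parents, so they do not affect later rounds. By Section 5, the output is then still a subgraph of $P$ containing every good node.

It need not be induced, however. The proof of [1, Lemma 6.4] implicitly treats every reconstructed node as accepted. In fact, for $T\ge2$ and $20\le d\le\alpha/12$, the unpruned output fails to be induced with probability at least $1-e^{-1/2}-o(1)$.

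To see this, apply (3) with $k=1$. With high probability, at least half of the couples $p\in V_2$ are chosen by the first members of more than $d$ rich nodes. For each such $p$, fix one of those nodes, $v_p$. The second members' choices are still unrevealed. So with probability at least $1-(1-1/M_2)^{M_2/2}\ge1-e^{-1/2}$, some $v_p$ consists of two siblings.

This node is created in round 0, and by (H3) it is rejected in round 1. No other child $c$ of $p$ is inbred, since otherwise $A(\{v_p,c\})$ would be connected with two cycles, contradicting sparsity. Hence $p$ has $d$ good children and is created in round 1. The unpruned output thus contains $p$ and $v_p$ but no edge between them. By Lemma 2(iii), it has no other embedding in $P$ that fixes $V_0$.
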